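\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{definition}[df]{Definition}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{proposition}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The absence of folds on the Hopf branch of Wright's equation, without validated continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lessard proved, with interval arithmetic, that the branch of slowly oscillating periodic solutions of
\[ y'(t)=-\alpha y(t-1)[1+y(t)] \]
born at $\alpha=\pi/2$ has no fold for $\alpha\in[\pi/2+\varepsilon,2.3]$, where $\varepsilon=7.3165\times10^{-4}$. We give a proof that needs no computer program and covers all of $(\pi/2,2.3]$. A stability criterion and a comparison principle allow one solution to certify the stability of all solutions on a whole parameter interval. Two such solutions suffice.
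\end{abstract}

\section{Introduction}

The delay equation
\begin{equation}\label{eq:wright}
y'(t)=-\alpha y(t-1)[1+y(t)],\qquad \alpha>0,
\end{equation}
was studied by Wright \cite{wright} in 1955. Seven years later Jones found periodic solutions of the following type for every $\alpha>\pi/2$ \cite{Jones2}, and his experiments suggested that they are unique \cite{Jones1}.

\begin{definition}
{\em A periodic solution of (\ref{eq:wright}) with minimal period $p$ is {\em slowly oscillating} (a {\em SOPS}) if, after a translation, it is positive on $(0,t_1)$ and negative on $(t_1,p)$, where $t_1>1$ and $p-t_1>1$. We call it {\em stable} if $1$ is an algebraically simple Floquet multiplier and all other multipliers lie in the open unit disc.}
\end{definition}

Chow and Mallet-Paret \cite{CMP} showed that a curve of SOPS leaves $y=0$ at $\alpha=\pi/2$ in the direction of increasing $\alpha$. Let $\cF_0$ be the connected component of this curve in the set of pairs $(\alpha,y)$ with $y$ a SOPS, taken modulo translation. Xie \cite{xie_thesis,xie1} proved uniqueness for $\alpha\ge5.67$. Lessard \cite{L} then proved that $\cF_0$ has no fold for $\alpha\in[\pi/2+\varepsilon,2.3]$, with $\varepsilon=7.3165\times10^{-4}$. Jones's conjecture was eventually settled in \cite{JLM,BJ,J}. To our knowledge, every existing proof of Lessard's theorem runs a program in interval arithmetic over many small parameter intervals. We prove the following statement, which contains that theorem.

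\begin{theorem}\label{thm:main}
The part of $\cF_0$ with $\alpha\le2.3$ is a smooth curve $\{(\alpha,y_\alpha):\pi/2<\alpha\le2.3\}$, and every $y_\alpha$ is stable. In particular, $\cF_0$ has no fold for $\alpha\in(\pi/2,2.3]$.
\end{theorem}

The proof has two conceptual steps. First, a SOPS is stable when the integral over one period of a certain convex function of $y$ is large enough. Second, the value of such an integral at a point of the branch is a lower bound for its value at {\em every} SOPS with a larger parameter. It then suffices to evaluate the integral at two points of the branch. The first is reached by a two-mode estimate valid near the Hopf point. The second lies close to an explicit trigonometric polynomial of degree five.

Some arithmetic remains, all of it within reach of a pocket calculator. The longest calculation is Table~\ref{tab}.

Several ideas are borrowed. Proving that all SOPS are stable is Xie's strategy, also followed in \cite{JLM}. The comparison of planar curves goes back to Kaplan and Yorke \cite{KY}, and L\'opez-Nieto \cite{LN} has proved that such curves are nested across parameter values. We prove directly the quantitative form that we need. Regularized determinants are a known tool in Hill's method \cite{Z}, and applying Jensen's formula to them is standard in eigenvalue estimates \cite{DHK}. Lemma~\ref{lem:szego} is an instance of Szeg\H{o}'s inequality. Validating approximate solutions in Fourier space is the approach of \cite{L,BJ}, although our unknown is $\sqrt{1+y}$.

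Besides the Hopf bifurcation, we use the following classical facts.
\begin{itemize}
\item[(A)] For each $\alpha>\pi/2$ there is a SOPS \cite{Jones2}. If all SOPS at this $\alpha$ are asymptotically stable, then there is only one up to translation (\cite{xie_thesis,xie1}; see \cite[Section 1]{JLM}).
\item[(B)] A stable SOPS is orbitally asymptotically stable, and the SOPS near it form a smooth curve parametrized by $\alpha$. A nonzero limit of SOPS with bounded periods is a SOPS \cite{HL,N}.
\end{itemize}

Section~\ref{sec:setup} collects a priori bounds. The stability criterion is proved in Section~\ref{sec:criterion} and the comparison principle in Section~\ref{sec:comparison}. Section~\ref{sec:fourier} contains the Fourier estimates, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}.

\section{Set up and a priori bounds}\label{sec:setup}

For a SOPS $y$ of period $p>2$, put $\omega=2\pi/p$, $u=1+y>0$ and $x=\log u$. Then
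\[ x'(t)=-\alpha y(t-1). \]
Thus $x$ decreases strictly from its maximum $x(1)$ to its minimum $x(t_1+1)$, and increases strictly on the rest of the period. We write $\oint$ for the integral over a period and $\av{\cdot}$ for the mean. Note that $\av{y}=0$. Let $F(x)=e^x-1-x$.

\begin{lemma}\label{lem:apriori}
If $\alpha\le2.3$, every SOPS satisfies $-6.2\le x\le\alpha-1+e^{-\alpha}$ and
\[ \oint (x'')^2\,dt\le I(\alpha):=\tfrac18\alpha^3\exp(2\alpha+2e^{-\alpha}). \]
The function $I$ is increasing, with $I(1.99)<69.3$ and $I(2.3)<185$.
\end{lemma}

\begin{proof}
Since $x'<\alpha$, we have $x(t)\ge\alpha t$ for $t\le0$. This gives the bound of Jones \cite{Jones1},
\[ x(1)=\alpha-\alpha\int_{-1}^0u\,dt\le\alpha-1+e^{-\alpha}<1.401. \]
Hence $x'>-7.04$, and $x(t)\le\min\{1.401,\,7.04(t_1-t)\}$ for $t\le t_1$. Integration gives $x(t_1+1)=-\alpha\int_{t_1-1}^{t_1}y\,dt\ge-6.2$.

The derivative of $x(t)+F(x(t-1))$ is $x'(t)u(t-2)$, so this function is largest at $t=1$. With $U(t)=u(t-1)$, it follows that $u\le\exp(\alpha+e^{-\alpha})\,Ue^{-U}$. Since $U$ has one increasing arc per period,
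\begin{align*}
\oint(x'')^2dt&=\alpha^2\oint(u')^2dt=\alpha^3\oint u(1-U)\,du=\frac{\alpha^3}2\oint u^2\,dU\\
&\le\frac{\alpha^3}2\exp(2\alpha+2e^{-\alpha})\int_0^\infty U^2e^{-2U}dU=I(\alpha).\qedhere
\end{align*}
\end{proof}

\section{A stability criterion}\label{sec:criterion}

In this section we bound the two leading Floquet multipliers by averages of the coefficients. We begin with a linear equation. Put $\beta=\pi/2$.

\begin{lemma}\label{lem:hill}
Let $\eta,\zeta$ be real continuous functions of period $p>2$, with $\av\eta<0$. Suppose that
\begin{equation}\label{eq:linear}
v'(t)+\eta(t)v(t)+\beta(1+\zeta(t))v(t-1)=0
\end{equation}
has at least two Floquet multipliers of modulus at least $e^{-p\av\eta}$, counted with algebraic multiplicity. Then
\[ \av{\eta+\zeta+0.062\,\eta^2+0.07\,\eta\zeta+1.13\,\zeta^2}\ge0. \]
\end{lemma}

\begin{proof}
Let $\Delta(\lambda)=\lambda+\beta e^{-\lambda}$ and $V(\lambda)=\eta+\beta e^{-\lambda}\zeta$. A zero of $\Delta$ with $\re\lambda\ge-1$ has $|\lambda|\le e\beta<2\pi$, and the only zeros in the strip $|\im\lambda|<2\pi$ are $\pm i\beta$.

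Substituting $v=e^{\lambda t}f(t)$, with $f$ periodic, turns (\ref{eq:linear}) into an equation $L(\lambda)f=0$. With $\lambda_k=\lambda+ik\omega$, we have
\[ \frac{L(\lambda)e^{ik\omega t}}{\Delta(\lambda_k)}=\Big(1+\frac{V(\lambda_k)}{\Delta(\lambda_k)}\Big)e^{ik\omega t}. \]
Take the Fourier coefficients of these functions as the columns of a matrix $\mathrm{Id}+X(\lambda)$. The matrix $X$ is Hilbert--Schmidt, and the symmetric partial sums of its diagonal converge. Hence the determinants of the symmetric finite sections converge to
\[ D(\lambda)=e^{\operatorname{tr}X}{\det}_2(\mathrm{Id}+X), \]
see \cite[Chapter 9]{S}. This function is meromorphic and has period $i\omega$. In $\re\lambda\ge-1$ its poles lie on the imaginary axis and have total order at most two per period. As $\re\lambda\to\infty$, the Hilbert--Schmidt norm of $X$ tends to $0$ and $\operatorname{tr}X\to p\av\eta/2$.

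A multiplier $e^{p\lambda_*}$ with $\re\lambda_*>0$ gives a zero of $D$. If the multiplier is multiple, then $L(\lambda_*)$ has two independent null vectors, or there is a chain with $L(\lambda)(f_0+(\lambda-\lambda_*)f_1)=O((\lambda-\lambda_*)^2)$. In both cases the zero is multiple. So $D$ has at least two zeros per period with $\re\lambda\ge-\av\eta$. Jensen's formula in the variable $e^{-p\lambda}$ gives
\[ 2(1-\av\eta)-2\le\frac1{2\pi}\int_0^\omega\log|D(-1+i\nu)|\,d\nu-\frac{\av\eta}2. \]
By Hadamard's inequality, $|D|$ is at most the product of the norms of the columns. Since $\log(1+a)\le a$,
\[ \int_0^\omega\log|D(-1+i\nu)|\,d\nu\le\int_{\mathbb R}\Big\langle\re\frac V\Delta+\frac{|V|^2}{2|\Delta|^2}\Big\rangle d\nu, \]
where $V$ and $\Delta$ are evaluated at $\lambda=-1+i\nu$. Put $n=2\beta^2/(1+\beta^2)=1.42319\ldots$. Moving the line of integration to the right, past $\pm i\beta$, gives
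\[ \frac1{2\pi}\int\re\frac1\Delta\,d\nu=n-\frac32,\qquad\frac1{2\pi}\int\re\frac{\beta e^{-\lambda}}\Delta\,d\nu=n. \]
With $K(t)=\frac1{2\pi}\int|\Delta|^{-2}\cos\nu t\,d\nu$, we obtain
\begin{equation}\label{eq:K}
0\le n\av{\eta+\zeta}+\tfrac12\av{K(0)\eta^2+2e\beta K(1)\eta\zeta+e^2\beta^2K(0)\zeta^2}.
\end{equation}

It remains to evaluate $K$. It is even, and $K'(0^+)=-1/2$. Put $s=1+i\beta$ and $s_*=-2+i\beta(e^2-1)$. The same contour shift shows that
\[ K'(t)-K(t)+e\beta K(t-1)=-2\re(e^{-st}/s)\qquad(t>0). \]
The even function $K_*(t)=K(t)+4\re(\cosh(st)/(ss_*))$ solves the corresponding homogeneous equation. On $[0,1]$ it therefore satisfies $K_*''=-l^2K_*$, where $l=(e^2\beta^2-1)^{1/2}$, and so $K_*(t)=K_*(0)\cos lt-(\sin lt)/2l$. The two equations at $t=0^+$ now give
\[ K(0)=\frac{1+e\beta(\sin l)/l}{2(e\beta\cos l-1)}-4\re\frac1{ss_*}=0.17595\ldots \]
and $e\beta K(1)=K(0)+n-\frac32=0.09915\ldots$. Dividing (\ref{eq:K}) by $n$ proves the lemma.
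\end{proof}

We now apply this to Wright's equation. Define
\[ \Phi_\alpha(y)=-\xi-0.068\,\xi^2,\qquad\text{where }\xi=\log\frac{2\alpha(1+y)}\pi. \]
For $\alpha>\pi/2$ we have $\Phi_\alpha(0)<0$. Moreover $(1+y)^2\Phi_\alpha''=1-0.136(1-\xi)$, so $\Phi_\alpha$ is convex on the range $\log(1+y)\ge-6.2$ allowed by Lemma~\ref{lem:apriori}.

\begin{proposition}\label{prop:criterion}
A SOPS with $\alpha\le2.3$ is stable if
\[ \oint\Phi_\alpha(y)\,dt>0.0019\oint(x'')^2dt. \]
\end{proposition}

\begin{proof}
After a shift of time, the variational equation is $w'(t)=-\beta e^{\xi(t)}w(t-1)$. Let $A$ denote averaging over $[t-\frac12,t+\frac12]$, and put
\[ \eta(t)=((2-A)\xi)(t+\tfrac12),\qquad\chi=(1-A)^2\xi,\qquad\zeta=e^\chi-1. \]
Then $\xi(t)=\int_{t-1}^t\eta+\chi(t)$. Hence $w=v\exp\int_0^t\eta$ transforms the variational equation into (\ref{eq:linear}). The hypothesis gives $\av\eta=\av\xi<0$. Since $1$ is always a multiplier of the variational equation, it suffices to show that the mean in Lemma~\ref{lem:hill} is negative.

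We have $\chi=-G*x''$, where $G$ is even, vanishes outside $[-1,1]$, and equals
\[ \tfrac1{12}-\tfrac t2+\tfrac{t^2}2+\tfrac{t^3}6\ \text{ on }[0,\tfrac12],\qquad-\tfrac16(1-t)^3\ \text{ on }[\tfrac12,1]. \]
As $\int G^2=47/40320$, Lemma~\ref{lem:apriori} gives $|\chi|\le0.465$. On this range $\zeta=\chi+F(\chi)$ satisfies
\[ |\zeta|\le1.274|\chi|,\qquad F(\chi)\le0.588\chi^2,\qquad 0.07\,\eta F(\chi)\le0.001\eta^2+0.092\chi^2. \]
Since $\av\chi=0$, the mean in Lemma~\ref{lem:hill} is at most
\[ \av{\xi+0.063\eta^2+0.07\eta\chi+2.52\chi^2}=\av\xi+\sum_kS(k\omega)|\xi_k|^2. \]
Here $\xi_k$ are the Fourier coefficients of $\xi$ and, with $d=1-\frac2\nu\sin\frac\nu2$,
\[ S(\nu)=0.063(1+d)^2+0.07(1+d)d^2\cos\tfrac\nu2+2.52\,d^4. \]

The proposition follows once we know that $S(\nu)\le0.068+0.0019\nu^4$. Recall that $0\le d\le\nu^2/24$, and that $d/\nu$ increases on $(0,2\pi]$ to its global maximum $1/2\pi$. Using $d\le\nu^2/24$ in the first two terms of $S$ and the monotonicity of $d/\nu$ in the last, we find $(S-0.068)/\nu^4<0.0018$ on each of $(0,2]$, $[2,\pi]$ and $[\pi,4.6]$. On $[4.6,3\pi]$ the middle term is nonpositive and $d\le\nu/2\pi$ suffices. Beyond $3\pi$ we have $d<1.22$ and $S<7$.
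\end{proof}

\section{Comparison of solutions}\label{sec:comparison}

The next result transfers a lower bound for $\oint\Phi_\alpha$ from one solution to many others.

\begin{proposition}\label{prop:compare}
Let $y_a$, $\pi/2<a\le\tilde\alpha$, be a continuous family of SOPS with parameters $a$, tending uniformly to $0$ as $a\to\pi/2$. Put $\tilde y=y_{\tilde\alpha}$, and let $y$ be any SOPS with parameter $\alpha>\tilde\alpha$. If $\Phi$ is convex on an interval containing the ranges of $y$ and $\tilde y$, and $\Phi(0)\le0<\oint\Phi(\tilde y)\,dt$, then
\[ \oint\Phi(y)\,dt\ge\oint\Phi(\tilde y)\,dt. \]
\end{proposition}

\begin{proof}
The closed curve $\Gamma=\{(x(t),y(t-1))\}$ surrounds the origin. It consists of the graphs of two functions $v_+\ge0$ and $-v_-\le0$ on the range of $x$. Along it,
\begin{equation}\label{eq:curve}
dt=\frac{|dx|}{\alpha v_\pm},\qquad\text{and the slope is }\ \frac{u(t-1)\,y(t-2)}{y(t-1)}.
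\end{equation}
The curves $\Gamma_a$ of the $y_a$ have the same description. Tildes refer to $\tilde y$.

{\em Step 1: every $\Gamma_a$ lies strictly inside $\Gamma$.} This is true for $a$ near $\pi/2$. If it ever fails, some $\Gamma_a$ touches $\Gamma$ from inside, and we translate time so that both solutions pass through the common point at time $t$. If $y(t-1)\ne0$, the slopes agree. Then $y(t-2)=y_a(t-2)$, so the curves also touch at time $t-1$.

Repeat this as long as $y(t-1)y(t-2)<0$. The process stops, because the zeros of $y$ have density $2/p<1$. When it stops, neither solution has a zero in $(t-2,t-1)$, as zeros are more than $1$ apart. Both are therefore monotone on $[t-1,t]$, with the same end values. Integrating between these values gives
\[ \alpha=\int\frac{|dx|}{v_\pm}\le\int\frac{|dx|}{v_{a,\pm}}=a, \]
a contradiction.

{\em Step 2: $\tilde\Gamma$ stays inside $\Gamma$ when stretched horizontally by a factor $\Lambda<\alpha/\tilde\alpha$.} Otherwise there is a first contact, at some $\Lambda>1$. If it occurs off the horizontal axis, equality of slopes gives $y(t-2)=\tilde y(t-2)/\Lambda$. Then the point $(x(t-1),y(t-2))$ of $\Gamma$ lies on or inside $\tilde\Gamma$, contrary to Step~1. If the contact is on the axis, it is at an extremum of $x$. Each solution takes unit time to go from $0$ to its extremum, so (\ref{eq:curve}) gives $\alpha\le\Lambda\tilde\alpha$, again a contradiction.

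{\em Step 3.} Adding a multiple of $y$ to $\Phi$ changes neither integral. We may thus assume that $\Phi$ takes the same value at both ends of the range of $\tilde y$. By convexity this value is positive, and the negative part $\Phi^-$ vanishes outside that range. Step~1 and (\ref{eq:curve}) give $\oint\Phi^-(y)\,dt\le\oint\Phi^-(\tilde y)\,dt$.

The positive part $\Phi^+$ is convex and vanishes at $0$, so $Q(y)=\Phi^+(y)/y$ is nondecreasing. We have
\[ \oint\Phi^+(y)\,dt=\oint\Phi^+(y(t-1))\,dt=\frac1\alpha\int\big(Q(v_+)-Q(-v_-)\big)\,dx. \]
Step~2, with $\Lambda\to\alpha/\tilde\alpha$, shows that this is at least $\oint\Phi^+(\tilde y)\,dt$.
\end{proof}

\section{Set up of the Fourier problem}\label{sec:fourier}

We now prepare the estimates for the two reference solutions. Use the variable $\theta=\omega t$, and let subscripts denote Fourier coefficients. Put
\[ \psi=\frac{\sqrt u}{\av{\sqrt u}},\quad W=\frac{\psi^2}2,\quad m=\av{\psi^2},\quad\kappa=\frac\alpha{\omega m},\quad\delta=\frac\pi2-\omega. \]
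Then $\psi_0=1$ and $u=\psi^2/m$. Translate so that $\psi_1=b\ge0$, and put $q=b^2$. Wright's equation becomes
\begin{equation}\label{eq:psi}
\psi'(\theta)=-\kappa\,\psi(\theta)\,\big(W(\theta-\omega)-W_0\big).
\end{equation}
With $\gamma_j=ie^{-ij\omega}$, its Fourier form is
\begin{equation}\label{eq:fourier}
k\psi_k=\kappa\,\cN_k(\psi),\qquad\cN_k(\psi):=\sum_{j\ne0}\gamma_jW_j\psi_{k-j}.
\end{equation}
We also have $kx_k=2\kappa\gamma_kW_k$ for $k\neq0$.

\begin{lemma}\label{lem:szego}
Let $y$ be a SOPS with $\kappa\sum_{k\ge1}|W_k|^2\le0.22$, and put $B=2\kappa^2\sum_{k\ge2}|W_k|^2$. For every $a>\pi/2$ and every $\tau\le\log m-2\log(1-q)-\log(2a/\pi)$,
\[ \av{\Phi_a(y)}\ge\tau-0.068\Big(\tau^2+\frac{8q}{1-q}+B\Big). \]
\end{lemma}

\begin{proof}
Let $s=-\av{\log\psi}$, so that $-\av x=\log m+2s$. Write $\psi=|O|^2$, where $O=\exp(-\frac s2+\frac12\sum_{k\ge1}x_ke^{ik\theta})$. Parseval's identity for $O$ and for $(1-be^{i\theta})O$ gives
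\[ e^{-s}(1+|x_1|^2/4)\le1,\qquad e^{-s}\le1-q. \]
The variance of $x$ is therefore at most $8(e^s-1)+B$. With $T=\log m+2s-\log(2a/\pi)$, this yields
\[ \av{\Phi_a(y)}\ge T-0.068\big(T^2+8(e^s-1)+B\big). \]
Since $y-x\le xy$ and $x'=-\alpha y(\cdot-1)$, Wirtinger's inequality gives
\[ -\av x\le\av{xy}\le\frac\alpha\omega\av{y^2}\le8\kappa\sum_{k\ge1}|W_k|^2<1.8. \]
Hence $T<1.8$ and $s<0.9$. In this range the lower bound increases with $s$. Decrease $s$ to $-\log(1-q)$, and then decrease $T$ to $\tau$.
\end{proof}

Next we compare $\psi$ with a real trigonometric polynomial $\phi$ such that $\phi_0=1$ and $\phi_1=b>0$. The difference $r=\psi-\phi$ has only harmonics $|k|\ge2$. Take the weights $w_2=1$, $w_3=w_4=1.8$ and $w_k=k/4$ for $k\ge5$, and put
\[ N^2=\sum_{k\ge2}w_k|r_k|^2,\qquad\|f\|_*^2=\sum_{k\ge2}\frac{|f_k|^2}{w_k},\qquad\|f\|^2=\sum_{k\ge2}|f_k|^2. \]
The residual of $\phi$ is $\rho_k=\kappa\cN_k(\phi)-k\phi_k$. We need the quantities
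\begin{gather*}
R=\phi^2/2,\qquad P_n=\sum_j|\phi_j||\phi_{n-j}|,\\
\sigma=\sum_{n\ge1}|\phi_n|,\qquad\Sigma=1+2\sigma,\qquad\sigma_3=\sum_{n\ge3}|\phi_n|,
\end{gather*}
and, for $k\ge2$,
\begin{align*}
L_k&=\sigma|\phi_{k-1}|+(1+\sigma)|\phi_{k-2}|\sin2\delta+\Sigma\sum_{j\ge5}|\phi_{j-k}|\\
&\qquad+2\Sigma\sigma_3+\sigma_3^2+\sum_{n\ge4}|R_n|,\\
\ell_k&=\frac3{2b}(P_{k-1}+P_{k+1})-2|\phi_k|-
\begin{cases}3-|\gamma_2+2i\sin\delta|,&k=2,\\0,&k>2.\end{cases}
\end{align*}

\begin{lemma}\label{lem:pert}
Let $0\le\delta\le\frac12$, $0<\kappa\le1.1$, $N\le0.025$ and $0\le\vartheta\le1$. Suppose that, for some $c>0$ and all $k\ge2$,
\begin{gather}
kr_k=\vartheta\big(\kappa\cN_k(\phi+r)-k\phi_k\big),\label{eq:r}\\
k-\kappa\big(L_k+(2.42\Sigma+0.13)Nk\big)\ge c\,w_k.\label{eq:coercive}
\end{gather}
Then the following hold.
\begin{itemize}
\item[(a)] $N\le\|\rho\|_*/c$.
\item[(b)] $\displaystyle\frac{|\cN_1(\psi)-\cN_1(\phi)|}b\le\frac1{2c}\Big(\sum_{k\ge2}\frac{\ell_k|\rho_k|}{w_k}+\|\ell\|_*\|\rho\|_*\Big)+(3\Sigma+0.17)\frac{N^2}b$.
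\item[(c)] $\|r'\|\le1.01\big(\|\rho\|+\kappa(1.5\Sigma^2+10\Sigma N)N\big)$.
\item[(d)] $\big(\sum_{k\ge1}|W_k-R_k|^2\big)^{1/2}\le(\Sigma+0.1)N$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $|f|$ for the sequence $(|f_k|)_{k\in\mathbb Z}$. We have $\cN(\psi)=\cN(\phi)+\mathcal Lr+\mathcal Q$, where
\[ (\mathcal Lr)_k=\sum_{j\ne0}\gamma_j\big(R_jr_{k-j}+(\phi r)_j\phi_{k-j}\big),\qquad|\mathcal Q|\le\big(\tfrac32|\phi|+\tfrac12|r|\big)*|r|*|r|. \]
Let $E=\sum_{k\ge2}k|r_k|^2\le4N^2$. Since $\sum_{|k|\ge2}k^{-2}<1.29$, Cauchy--Schwarz bounds the $\ell^2(\mathbb Z)$ norm of $|r|*|r|$ by $2.28E$. This gives (d), together with
\[ \sum_{k\ge2}|r_k||\mathcal Q_k|\le(2.42\Sigma+0.13)NE,\qquad|\mathcal Q_1|\le(3\Sigma+0.17)N^2. \]

We claim that
\begin{equation}\label{eq:energy}
\re\sum_{k\ge2}\bar r_k(\mathcal Lr)_k\le\sum_{k\ge2}L_k|r_k|^2.
\end{equation}
Consider first the terms $\gamma_jR_jr_{k-j}$. Those with $k-j\ge2$ contribute nothing, because the matrix $(\gamma_{k-l}R_{k-l})$ is skew-Hermitian. The others contribute at most $\|r\|^2\sum_{n\ge4}|R_n|$. With $Y_j=\sum_{k\ge2}\phi_{j-k}r_k$, the remaining terms contribute
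\[ \re\sum_{j\ne0}\gamma_j(Y_j+\overline{Y_{-j}})\overline{Y_j}\le\sum_{j\ge1}|Y_j|^2\sin j\omega+(2\Sigma\sigma_3+\sigma_3^2)\|r\|^2, \]
since $\sum_{j<0}|Y_j|^2\le\sigma_3^2\|r\|^2$. Now $\sin2\omega=\sin2\delta$, while $\sin3\omega\le0$ and $\sin4\omega\le0$. For the other $j$ we use $\sin j\omega\le1$. The inequality
\[ |Y_j|^2\le\Big(\sum_{k\ge2}|\phi_{j-k}|\Big)\sum_{k\ge2}|\phi_{j-k}||r_k|^2 \]
then proves (\ref{eq:energy}).

Multiply (\ref{eq:r}) by $\bar r_k$, sum, and use (\ref{eq:coercive}). The result is $cN^2\le\sum_{k\ge2}|\rho_k||r_k|$, which gives (a). Completing the square shows that $\sum\ell_k|r_k|$ is at most the first term on the right of (b). Also $|(\mathcal Lr)_1|\le b\sum\ell_k|r_k|$. This is the triangle inequality, except that in the coefficient of $r_2$ we keep together the three terms $b(\gamma_1+\gamma_2-\bar\gamma_1)=b(\gamma_2+2i\sin\delta)$. This proves (b).

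Finally, (c) follows by taking norms in (\ref{eq:r}), using $|\mathcal Lr|\le\frac32P*|r|$ and $\sum_{k\in\mathbb Z}|r_k|\le1.61\|r'\|$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has three parts. We first follow $\cF_0$ from the Hopf point up to $q=0.082$. We then construct one solution of larger amplitude. Finally we combine the two by means of Proposition~\ref{prop:compare}.

\subsection{First part: the branch near the Hopf point}

\begin{lemma}\label{lem:small}
For some $\alpha_0<1.945$, the curve leaving the Hopf point extends to a smooth family $y_\alpha$, $\pi/2<\alpha\le\alpha_0$, of stable SOPS. Its last member satisfies
\[ \oint\Phi_a(y_{\alpha_0})\,dt>0.137\qquad\text{for }\pi/2<a\le1.99. \]
\end{lemma}

\begin{proof}
Let $\phi$ have degree two, with
\[ \phi_2=z:=\frac{\kappa q(\gamma_1+\gamma_2/2)}{2-\kappa\gamma_2}. \]
Consider SOPS for which $0<q\le0.082$ and
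\begin{equation}\label{eq:box}
\kappa\le1+1.2q,\qquad0\le\delta\le1.45q,\qquad N\le b^3.
\end{equation}
These inequalities hold strictly near the Hopf point. Indeed, up to errors $O(q^2)$, equation (\ref{eq:fourier}) gives there
\[ \kappa=1+\tfrac25q,\quad\delta=\tfrac45q,\quad\psi_2=\tfrac{3-4i}{10}q,\quad\psi_3=-\tfrac{1+2i}{10}b^3. \]
We show that (\ref{eq:box}) implies its strict form, and also implies stability. Each bound below, divided by the indicated power of $b$, increases with $q$. It need only be evaluated at $q=0.082$.

{\em The remainder.} We have
\[ \frac{|z|}q=\kappa\Big(\frac{5/4+\sin\delta}{4+\kappa^2-4\kappa\sin2\delta}\Big)^{1/2}\le0.63, \]
so $\Sigma\le1.677$. Since $\gamma_1+\gamma_3=2\gamma_2\sin\delta$, the residuals are
\begin{align*}
\rho_2&=\kappa z\big(2q\gamma_2\sin\delta+\tfrac12\gamma_4|z|^2\big),\\
\rho_3&=\kappa b\big(\gamma_2(\tfrac q2+(1+2\sin\delta)z)+(\gamma_1+\tfrac12\gamma_4)z^2\big),\\
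\rho_4&=\kappa z\big((\tfrac12\gamma_2+\gamma_3)q+(\gamma_2+\tfrac12\gamma_4)z\big),\\
\rho_5&=\kappa bz^2(\gamma_3+\tfrac12\gamma_4),\qquad\rho_6=\tfrac12\kappa\gamma_4z^3,
\end{align*}
and $\rho_k=0$ for $k>6$. The triangle inequality gives these upper bounds.
\[
\begin{array}{c|ccccc}
k&2&3&4&5&\ge6\\\hline
|\rho_k|/b^3&0.06&1.46&0.49&0.06&0.01\\
\ell_k&1.21&0.99&0.16&0.02&0\\
L_k&0.42&0.20&0.59&2.25&2.82
\end{array}
\]
Thus (\ref{eq:coercive}) holds with $c=1.3$, and $\|\rho\|_*\le1.16b^3$, $\|\ell\|_*\le1.43$. Lemma~\ref{lem:pert} gives
\[ N\le0.9b^3,\qquad|\cN_1(\psi)-\cN_1(\phi)|/b\le0.39q. \]

{\em The first harmonic.} A direct expansion gives $\cN_1(\phi)/b=e^{i\delta}+qM+(\gamma_3-\bar\gamma_1)|z|^2$, where
\[ M=-\frac{1+\kappa\mu}{\kappa-2\sin2\delta-2i\cos2\delta},\qquad\mu=(1-2\sin\delta)\cos\delta+2i(1+\sin\delta)\sin\delta. \]
Since $\cN_1(\psi)/b=1/\kappa$ and $2|z|^2\le0.07q$, we conclude that
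\begin{equation}\label{eq:first}
\big|1/\kappa-e^{i\delta}-qM\big|\le0.46q.
\end{equation}
With $\varsigma=\sin\delta\le0.12$, we have $|\mu|^2=1-4\varsigma+7\varsigma^2+12\varsigma^3\le(1-1.5\varsigma)^2$. Hence
\[ |M|^2\le\frac{(1+\kappa-1.5\kappa\varsigma)^2}{4+\kappa^2-8\kappa\varsigma}\le0.95^2, \]
where by convexity the last inequality need only be checked at $\varsigma=0$ and $\varsigma=0.12$. The argument of $-M$ lies between $\arctan(2/\kappa)>1.068$ and $2$. In particular $\re M\ge-0.46$.

The real part of (\ref{eq:first}) now gives $1/\kappa\ge1-1.01q$, so $\kappa\le1+1.11q$. The imaginary part gives $\sin\delta\le1.41q$, so $\delta<1.45q$. It also excludes $\delta=0$, where $|\im M|=2(1+\kappa)/(4+\kappa^2)\ge\frac12$. Thus (\ref{eq:box}) holds strictly.

If $\kappa\ge1$, then $|M|\ge0.76$, and so $\re M-\frac2\pi\im M\ge0.05$. Multiplying (\ref{eq:first}) by $1+2i/\pi$ and taking real parts, we find $1/\kappa\ge2\omega/\pi-\delta^2/2-0.496q$. Hence
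\begin{equation}\label{eq:ko}
2\kappa\omega/\pi\le1+0.64q,
\end{equation}
which is trivial if $\kappa<1$. Since $1+2q\le m\le1+2.13q$, it follows that
\begin{equation}\label{eq:alpha}
\alpha\le\tfrac\pi2(1+0.64q)(1+2.13q)<1.945.
\end{equation}

{\em Stability.} We have $\|R\|\le1.145q$ and $|R_1|\le1.06b$. By Lemma~\ref{lem:pert}(d), Lemma~\ref{lem:szego} applies with $B\le0.51q$. By (\ref{eq:ko}) we may take $a=\alpha$ and $\tau=1.36q$, which gives $\av{\Phi_\alpha(y)}\ge0.72q$.

On the other hand, Lemma~\ref{lem:pert}(c) gives $\|r'\|\le1.75q$, so $\av{(\psi')^2}\le3.5q$. Lemma~\ref{lem:apriori} and (\ref{eq:alpha}) give $u<3$. Therefore
\[ \av{(x'')^2}=4\kappa^2\omega^4m\,\av{u(\psi')^2}\le335q. \]
Since $0.0019\cdot335<0.72$, the solution is stable by Proposition~\ref{prop:criterion}.

{\em Continuation.} By (B), the branch continues towards larger $\alpha$ while $q<0.082$, and it cannot leave the region (\ref{eq:box}). By Lemma~\ref{lem:apriori} its members have convergent subsequences, and by (\ref{eq:alpha}) the limits are nonzero, hence SOPS. Since $\alpha$ stays below $1.945$, the branch reaches $q=0.082$ at some $\alpha_0<1.945$.

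There, for $a\le1.99$, we may take $\tau=0.0864$ in Lemma~\ref{lem:szego}. This gives $\av{\Phi_a(y_{\alpha_0})}>0.0344$. The last assertion follows because $p>4$.
\end{proof}

\subsection{Second part: one solution of larger amplitude}

\begin{lemma}\label{lem:large}
There is a SOPS $y^*$, with parameter $\alpha^*\in(1.945,1.99)$, such that
\[ \oint\Phi_a(y^*)\,dt>0.38\qquad\text{for }\pi/2<a\le2.3. \]
\end{lemma}

\begin{proof}
Let $\kappa^0=1.046$ and $\delta^0=0.13$, and let $\phi$ be the polynomial of degree five in Table~\ref{tab}. The other columns are finite sums, computed from (\ref{eq:fourier}) and $\partial_\delta\gamma_j=ij\gamma_j$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|r|r|r|r}
$k$&\multicolumn{1}{c|}{$\phi_k$}&\multicolumn{1}{c|}{$R_k$}&\multicolumn{1}{c|}{$\cN_k(\phi)$}&\multicolumn{1}{c}{$\partial_\delta\cN_k(\phi)$}\\\hline
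1&$.38$&$.40341-.02371i$&$.36325+.00015i$&$.1044+.3969i$\\
2&$.0596-.0591i$&$.13019-.06553i$&$.11396-.11295i$&$.2456+.0592i$\\
3&$-.0038-.0163i$&$.01754-.03897i$&$-.01101-.04666i$&$.0426-.0747i$\\
4&$-.0033-.0006i$&$-.00483-.01009i$&$-.01259-.00239i$&$-.0134-.0163i$\\
5&$-.0003+.0006i$&$-.00274-.00037i$&$-.00135+.00288i$&$-.0054+.0011i$\\
6&$0$&$-.00047+.00045i$&$.00046+.00038i$&$.0001+.0009i$\\
7&$0$&$.00002+.00011i$&$.00002-.00007i$&$.0000-.0003i$
\end{tabular}
\caption{Values at $\delta=\delta^0$. The $\phi_k$ are exact, and the other entries are correct to one unit in the last place. In the last three columns, the moduli of the entries with $k\ge8$ sum to less than $10^{-4}$, $10^{-4}$ and $10^{-3}$.}
\label{tab}
\end{table}

At $(\kappa^0,\delta^0)$ the table gives
\begin{gather*}
|\cN_1(\phi)/b-1/\kappa|<0.0005,\qquad\|\rho\|_*<0.0006,\\
\|\cN(\phi)\|_*<0.165,\qquad\|\partial_\delta\cN(\phi)\|_*<0.262.
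\end{gather*}
For every $\delta$, the $\ell^2$ norm of $\partial_\delta^2\cN(\phi)$ is at most $\av{\phi^2}^{1/2}\sum_jj^2|R_j|<4$. Up to rounding, the linear part of $\cN_1(\phi)/b-1/\kappa$ at $(\kappa^0,\delta^0)$ is
\[ J=0.914(\kappa-\kappa^0)+(0.275+1.044i)(\delta-\delta^0). \]

We use $(r,J)$ as unknowns, in the closed set $N\le0.003$, $|J|\le0.005$. In this set $|\kappa-\kappa^0|\le0.0057$ and $|\delta-\delta^0|\le0.0048$. For $0\le\vartheta\le1$, consider (\ref{eq:r}) together with
\begin{equation}\label{eq:J}
J=\vartheta\big(J-\cN_1(\phi+r)/b+1/\kappa\big).
\end{equation}
This is a fixed point equation for $\vartheta$ times a compact map, because $N$ is an $H^{1/2}$ norm and $H^{1/2}\subset L^6$.

We have $\Sigma<1.97$, $\sigma_3<0.0208$ and the following upper bounds.
\[
\begin{array}{c|cccccc}
k&2&3&4&5&6&\ge7\\\hline
L_k&0.72&0.50&1.10&3.03&3.78&3.98\\
\ell_k&1.255&1.36&0.42&0.12&0.03&0.01
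\end{array}
\]
Here $\ell_k=0$ for $k>11$. So (\ref{eq:coercive}) holds with $c=1.2$, and $\|\ell\|_*<1.65$. Throughout the set,
\[ \|\rho\|_*\le0.0006+0.165\cdot0.0057+1.052\,(0.262\cdot0.0048+2\cdot0.0048^2)<0.00292. \]
By Lemma~\ref{lem:pert}, any solution has $N<0.0025$ and
\[ |\cN_1(\phi+r)-\cN_1(\phi)|/b<1.65\cdot0.00292/1.2+0.0001<0.0042. \]
Taylor's formula gives $|\cN_1(\phi)/b-1/\kappa-J|<0.0007$. Then (\ref{eq:J}) yields $|J|<0.0049$. There is thus no solution on the boundary, and the Leray--Schauder theorem provides a solution with $\vartheta=1$.

The function $\psi=\phi+r$ satisfies (\ref{eq:fourier}) for $k\ne0$. It therefore satisfies (\ref{eq:psi}) up to an additive constant. The coefficient of $\psi$ in (\ref{eq:psi}) has mean zero, so integrating with a periodic integrating factor shows that the constant vanishes. Then $\psi$ has no zeros, and $\psi>0$. Hence $y^*=\psi^2/m-1$ solves (\ref{eq:wright}) with $\alpha^*=\kappa\omega m$. From $N<0.0025$ we get $1.3026<m<1.3044$, and so $1.945<\alpha^*<1.99$.

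We check that $y^*$ is a SOPS. As above, $\|\rho\|<0.004$. Lemma~\ref{lem:pert}(c) then gives $\max|r|\le1.61\|r'\|<0.04$, so $\psi\le1.25+0.76\cos\theta$. This is less than $\sqrt m$ for $|\theta-\pi|\le1.4$. Thus $y^*<0$ on a time interval of length greater than $1.9$. By (\ref{eq:wright}), all later zeros are simple and more than $1$ apart. Since $p<4.4$, there are exactly two zeros per period.

Finally, Lemma~\ref{lem:pert}(d) and the table give $\sum_{k\ge1}|W_k|^2<0.2$ and $B<0.06$. For $a\le2.3$ we may take $\tau=0.194$ in Lemma~\ref{lem:szego}. This gives $\av{\Phi_a(y^*)}>0.095$, and $p>4$.
\end{proof}

\subsection{Third part: reaching $\alpha=2.3$}

Let $y$ be any SOPS with $\alpha_0<\alpha\le1.99$. By Proposition~\ref{prop:compare} and Lemmas~\ref{lem:small} and~\ref{lem:apriori},
\[ \oint\Phi_\alpha(y)\,dt>0.137>0.0019\,I(1.99)\ge0.0019\oint(x'')^2dt. \]
So $y$ is stable, by Proposition~\ref{prop:criterion}. By (A) there is exactly one SOPS for each such $\alpha$. By (B) these solutions extend the smooth family $y_\alpha$ to $(\pi/2,1.99]$. Since $\alpha_0<\alpha^*<1.99$, uniqueness forces $y^*=y_{\alpha^*}$.

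We may therefore apply Proposition~\ref{prop:compare} again, now with $\tilde y=y^*$. By Lemma~\ref{lem:large}, every SOPS with $\alpha^*<\alpha\le2.3$ satisfies
\[ \oint\Phi_\alpha(y)\,dt>0.38>0.0019\,I(2.3), \]
and is stable. As before, the family extends to a smooth curve $\mathcal C=\{(\alpha,y_\alpha):\pi/2<\alpha\le2.3\}$ of stable SOPS. There is no other SOPS at $\alpha=2.3$.

It remains to exclude a later return of $\cF_0$ to this parameter range. Let $\mathcal C'$ be the set of SOPS with $\alpha\le2.3$ that do not lie on $\mathcal C$. By (B), $\mathcal C'$ is closed in the set of all SOPS. It is also open, because $\mathcal C$ is closed and $\mathcal C'$ has no point with $\alpha=2.3$. The connected set $\cF_0$ contains $\mathcal C$, so it does not meet $\mathcal C'$. \qed

\section{Future work}

The argument also shows that the SOPS is unique for $1.945\le\alpha\le2.3$, a fact first obtained with a computer in \cite{JLM}. It does not exclude isolas closer to the Hopf point. There, Proposition~\ref{prop:compare} already bounds $\oint\Phi_\alpha$ from below for all SOPS. What is missing is a bound on $\oint(x'')^2$ that shrinks with the amplitude and holds for all of them. For large $\alpha$ the function $\Phi_\alpha$ is no longer convex on the range of the solution, and a criterion that is less sensitive to deep minima would be needed.

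\end{document}
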